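\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[Skew Grothendieck polynomials and free fermions]{A short proof of the free-fermionic presentation of skew stable Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\ff{\boldsymbol{f}}
\def\qq{\boldsymbol{q}}
\def\slsl{/\!\!/}
\def\ket#1{\vert #1\rangle}
\def\bra#1{\langle #1\vert}

\begin{document}

\begin{abstract}
Iwao expressed the skew stable Grothendieck polynomials and their duals as matrix elements in the fermionic Fock space.
We prove his three presentations directly from the bialternant definition, using only the basic relations of free fermions and the Cauchy identity.
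The key step is a division with remainder in one variable. It replaces the Jacobi--Trudi formula, the truncations and the limiting argument on which the original proof rests.
The accompanying determinantal formulas all come from one Gram determinant, and two operator relations give the description by set-valued tableaux.

\smallskip
\noindent\textbf{MSC Classes.} 05E05, 05A19
\end{abstract}
\maketitle

\section{Introduction}

Grothendieck polynomials deform Schur polynomials by a parameter $\beta$ and describe Schubert classes in the $K$-theory of Grassmannians \cite{LS,FK,Buch}.
For a partition $\lambda$ and $n\geq\ell(\lambda)$, they are defined by
\begin{equation}\label{eq:ratio}
G_\lambda(x_1,\dots,x_n)=
\frac{\det\bigl(x_j^{\lambda_i+n-i}(1+\beta x_j)^{i-1}\bigr)_{1\leq i,j\leq n}}{\prod_{i<j}(x_i-x_j)}.
\end{equation}
As $n$ grows, these polynomials determine a symmetric power series $G_\lambda(x)$, the \emph{stable Grothendieck polynomial}, whose lowest term is the Schur function $s_\lambda(x)$.
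The symmetric functions $g_\mu$ with $\langle G_\lambda,g_\mu\rangle=\delta_{\lambda,\mu}$ for the Hall inner product are the \emph{dual stable Grothendieck polynomials} \cite{LP}.

There are three skew versions. Two of them arise by splitting the variables:
\begin{equation}\label{eq:coproduct}
G_\lambda(y,x)=\sum_\mu G_\mu(y)\,G_{\lambda\slsl\mu}(x),\qquad
g_\lambda(y,x)=\sum_\mu g_\mu(y)\,g_{\lambda/\mu}(x).
\end{equation}
The third, $G_{\lambda/\mu}$, is the unique solution of Buch's unitriangular system
\begin{equation}\label{eq:buch}
G_{\lambda\slsl\mu}=\sum_{\mu/\sigma\ \mathrm{rook\ strip}}\beta^{|\mu/\sigma|}\,G_{\lambda/\sigma}.
\end{equation}
Here $\mu/\sigma$ is a \emph{rook strip} if it is a possibly empty set of corners of $\mu$. Equivalently, no two of its boxes share a row or a column.

The main result of Iwao's paper \cite[Theorems 4.1, 4.2 and 5.1]{Iwao2} writes $G_{\lambda\slsl\mu}$, $G_{\lambda/\mu}$ and $g_{\lambda/\mu}$ as matrix elements between two families $\ket{\lambda}^G$, $\ket{\lambda}^g$ of vectors in the Fock space.
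The purpose of this paper is to prove it by a shorter argument that assumes nothing about Grothendieck polynomials beyond \eqref{eq:ratio}--\eqref{eq:buch}. We give:
\begin{itemize}
\item a proof of the three free-fermionic presentations (Theorem \ref{thm:main});
\item a uniform derivation of the five determinantal formulas \cite[Propositions 4.3, 4.4, 4.8, 4.9 and 5.2]{Iwao2} (Propositions \ref{prop:detG}, \ref{prop:finite} and \ref{prop:detg});
\item a direct proof that the solution of \eqref{eq:buch} enumerates set-valued tableaux, so that Buch's theorem is not needed even if $G_{\lambda/\mu}$ is defined by tableaux (Proposition \ref{prop:svt}).
\end{itemize}

The main obstacle is that $\ket{\lambda}^G$ is a product of $n$ fermions applied to an infinite sum of states.
We never expand this sum.
In $n$ variables, the expectation value of $n$ fermions is an alternating $n$-form on polynomials modulo $\prod_l(t-x_l)$, whatever vector they act on.
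This quotient is free of rank $n$, so the form is a constant multiple of the determinant in \eqref{eq:ratio}.
The infinite sum affects only the constant, and the empty partition shows that the constant is $1$.

\subsection{Relation to previous research}

The proof in \cite{Iwao2} combines the boson-fermion correspondence for adjoint operators with the non-skew presentations of \cite[Theorem 3.6 and Proposition 4.1]{Iwao1}.
The presentation of $G_\lambda$ in \cite{Iwao1} takes three steps.
A truncated function is computed by Wick's theorem. It is identified through the Jacobi--Trudi formula of Kirillov and Lenart. Finally, the truncation error is expanded in an infinite series and shown to tend to zero.
Lemma \ref{lem:division} below replaces all three steps.
We also avoid the correspondence for Schur functions, the induction for the duality in \cite{Iwao1}, and the straightening and cancellation used for rook strips in \cite{Iwao2}.

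Versions with more parameters appear in \cite{Iwao3} and in the work of Iwao--Motegi--Scrimshaw \cite{IMS}. The latter takes the Jacobi--Trudi formulas of Hwang--Jang--Kim--Song--Song \cite{HJKSS1,HJKSS2} as its definitions.
The determinant for $G_{\lambda/\mu}$ is a case of Matsumura's formula \cite{Matsumura}.

The identities for Grothendieck polynomials proved here are all known, and several ingredients are borrowed.
Lemma \ref{lem:division} carries over to the Fock space an idea from the work of Laksov--Thorup on exterior powers of a polynomial ring \cite{LT}.
Lemma \ref{lem:gram} is an elementary case of Wick's theorem.
The zero-block argument in Lemma \ref{lem:dual} is that of \cite[I, (5.7)]{Macdonald}, and a determinantal approach to the duality is found in \cite{HJKSS1}.
Inserting a pair of dual bases is the usual way to obtain branching rules; see \cite{IMS}.
The tableaux of Section \ref{sec:svt} and their one-variable weights come from \cite{Buch,Yel}, and the relation \eqref{eq:R2} comes from \cite{Iwao1}.

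\subsection{Organization of the paper}

Section \ref{sec:fermions} introduces the two families of vectors and computes their pairing.
Section \ref{sec:nonskew} treats $G_\lambda$ and $g_\lambda$.
The proof of the main theorem is completed at the start of Section \ref{sec:skew}, and the rest of that section derives the determinants.
Section \ref{sec:svt} deals with tableaux.
We do not revisit the further applications in \cite[Remark 5.1 and Sections 6--9]{Iwao2}.

\section{Free fermions}\label{sec:fermions}

\subsection{The Fock space $\cF$}

The facts in this subsection are standard \cite[Chapters 4 and 5]{MJD}, \cite[\S2]{AZ}.
The operators $\psi_n,\psi_n^*$ ($n\in\ZZ$) anticommute, except that $\psi_n\psi_n^*+\psi_n^*\psi_n=1$.
They generate the Fock space $\cF$ over $\QQ$ from a vector $\ket{0}$ with $\psi_m\ket{0}=\psi_n^*\ket{0}=0$ for $m<0\leq n$.
This space is graded by charge, which $\psi_n$ raises and $\psi_n^*$ lowers by one.

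For $r\geq0$ put $\ket{-r}=\psi^*_{-r}\cdots\psi^*_{-1}\ket{0}$.
Then $\ket{-r}=\psi_{-r-1}\ket{-r-1}$, and $\psi_n\ket{-r}=0$ for $n<-r$.
The vectors of charge $-r$ killed by all $\psi_n^*$ with $n\geq-r$ are exactly the multiples of $\ket{-r}$.

There is a symmetric bilinear form on $\cF$ with $\langle0\vert0\rangle=1$ for which $\psi_n^*$ is adjoint to $\psi_n$.
We write $X^*$ for the adjoint of $X$, and $\bra{v}$ for the pairing with $\ket{v}$.
The vectors
\[
\ket{\lambda}=\psi_{\lambda_1-1}\cdots\psi_{\lambda_r-r}\ket{-r}\qquad(r\geq\ell(\lambda))
\]
form an orthonormal basis of the subspace of charge $0$.
The operators $a_m=\sum_k\psi_k\psi^*_{k+m}$ ($m\neq0$) preserve the charge and satisfy
\begin{equation}\label{eq:currents}
[a_m,a_n]=m\delta_{m+n,0},\qquad [a_m,\psi_n]=\psi_{n-m},\qquad a_m^*=a_{-m}.
\end{equation}
Moreover, $a_m\ket{-r}=0$ for $m>0$.

\subsection{Operators $e^{H(x)}$, $e^\Theta$ and $e^\theta$}

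It suffices to prove each identity for finitely many variables $x$ and $y$.
We treat $\beta$ as one more variable and take scalars in $R=\QQ[[\beta,x,y]]$.
From now on, a \emph{vector} is a power series in $\beta,x,y$ with coefficients in $\cF$, and a \emph{symbol} is such a series with coefficients in $\QQ[t,t^{-1}]$.
All the exponentials and infinite sums below then make sense coefficient by coefficient.
In Theorem \ref{thm:main} the power of $\beta$ in each term is determined by its degree in $x$. Thus $\beta$ may afterwards be placed in the ground field, as it is in \cite{Iwao2}.

For a symbol $f=\sum_nc_nt^n$ put $\psi[f]=\sum_nc_n\psi_n$.
For a sequence of symbols $\ff=(f_1,\dots,f_r)$ put
\[
\psi[\ff]=\psi[f_1]\cdots\psi[f_r].
\]
This is multilinear and alternating in $\ff$. We write $u\ff$ for $(uf_1,\dots,uf_r)$.
With $p_m$ the power sums, define
\[
H(x)=\sum_{m>0}\frac{p_m(x)}{m}a_m,\qquad \theta=-\sum_{m>0}\frac{(-\beta)^m}{m}a_m,\qquad \Theta=\theta^*,
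\]
and
\[
b=1+\beta t,\qquad \cH(t)=\prod_l\frac1{1-x_lt},\qquad E=\prod_l(1+\beta x_l).
\]
By \eqref{eq:currents} we have $[a_m,\psi[f]]=\psi[t^{-m}f]$. Exponentiating this relation and the first one in \eqref{eq:currents} gives
\begin{gather}
e^{H(x)}\psi[f]=\psi[\cH(t^{-1})f]\,e^{H(x)},\label{eq:Hpsi}\\
e^{\theta}\psi[f]=\psi[(1+\beta t^{-1})f]\,e^{\theta},\qquad
e^{\Theta}\psi[f]=\psi[bf]\,e^{\Theta},\label{eq:thetapsi}\\
e^{H(y)}e^{H(x)^*}=\prod_{k,l}\frac1{1-y_kx_l}\;e^{H(x)^*}e^{H(y)},\qquad
e^{H(x)}e^\Theta=E\,e^\Theta e^{H(x)}.\label{eq:HH}
\end{gather}
In addition, $e^{H(y,x)}=e^{H(y)}e^{H(x)}$, and both $e^{H(x)}$ and $e^\theta$ fix every $\ket{-r}$.

\subsection{The vectors $\ket{\lambda}^G$ and $\ket{\lambda}^g$}

Put $A_n=\psi_ne^\Theta$ and $B_n=\psi_ne^{-\theta}$. For $r\geq\ell(\lambda)$, the vectors of \cite{Iwao1,Iwao2} are
\[
\ket{\lambda}^G=A_{\lambda_1-1}\cdots A_{\lambda_r-r}\ket{-r},\qquad
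\ket{\lambda}^g=B_{\lambda_1-1}\cdots B_{\lambda_r-r}\ket{-r}.
\]
The corresponding functionals are written ${}^G\bra{\lambda}$ and ${}^g\bra{\lambda}$.
Let $\ff^\lambda=(t^{\lambda_i-i}b^{i-1})_{1\leq i\leq r}$. Moving the exponentials to either end by \eqref{eq:thetapsi}, we get
\begin{equation}\label{eq:G}
\ket{\lambda}^G=\psi[\ff^\lambda]\,e^{r\Theta}\ket{-r}=e^{r\Theta}\psi[b^{-r}\ff^\lambda]\ket{-r}.
\end{equation}

\begin{lemma}\label{lem:stable}
Neither vector depends on $r$. In particular, $\ket{\emptyset}^G=\ket{\emptyset}^g=\ket{0}$.
\end{lemma}
\begin{proof}
Clearly $B_{-r-1}\ket{-r-1}=\ket{-r}$. Let $\ket{v}=A_{-r-1}\ket{-r-1}$.
The adjoint of \eqref{eq:thetapsi} gives $\psi_n^*e^\Theta=e^\Theta(\psi_n^*+\beta\psi_{n-1}^*)$, so $\psi_n^*\ket{v}=0$ for $n\geq-r$.
Hence $\ket{v}$ is a multiple of $\ket{-r}$, and the coefficient is $\bra{-r-1}e^\Theta\ket{-r-1}=1$.
\end{proof}

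We write $[t^p]f$ for the coefficient of $t^p$ in $f$, and $\lfloor f\rfloor$ for $f$ with its terms of degree less than $-r$ deleted.
Determinants have size $r$ unless stated otherwise.

\begin{lemma}\label{lem:gram}
Let $(U,u)$ be $(e^{k\Theta},b^k)$ or $(e^{H(x)^*}e^{k\Theta},\cH(t)b^k)$, where $k\in\ZZ$.
For $r\geq\ell(\lambda),\ell(\mu)$ and any $r$ symbols $\ff$, we have
\begin{align}
{}^g\bra{\mu}U\psi[\ff]\ket{-r}&=\det\bigl([t^{\mu_j-j}]\,b^{1-j}u\lfloor f_i\rfloor\bigr),\label{eq:gram}\\
{}^g\bra{\mu}U\ket{\lambda}^G&=\det\bigl([t^{\mu_j-\lambda_i+i-j}]\,b^{i-j}u\bigr).\label{eq:gram2}
\end{align}
\end{lemma}
\begin{proof}
The pairing of $\psi[\qq]\ket{-r}$ with $\psi[\ff]\ket{-r}$ equals $\det\bigl([t^0]\,q_j(t^{-1})\lfloor f_i\rfloor\bigr)$.
Indeed, both expressions are multilinear and alternating in $\ff$ and in $\qq$, and both vanish if some symbol is $t^p$ with $p<-r$. On strictly decreasing sequences of the remaining powers of $t$, they agree because the $\ket{\nu}$ are orthonormal.

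By \eqref{eq:Hpsi} and \eqref{eq:thetapsi}, $U^*\ket{\mu}^g=\psi[\qq]\ket{-r}$ with $q_j(t^{-1})=t^{j-\mu_j}b^{1-j}u$. This proves \eqref{eq:gram}.
For \eqref{eq:gram2}, apply \eqref{eq:gram} to the last expression in \eqref{eq:G}, with $Ue^{r\Theta}$ in place of $U$. The symbols $b^{-r}\ff^\lambda$ have no terms of degree less than $-r$.
\end{proof}

\begin{lemma}\label{lem:dual}
We have ${}^g\langle\mu\vert\lambda\rangle^G=\delta_{\lambda,\mu}$. On vectors of charge $0$,
\begin{equation}\label{eq:id}
\mathrm{id}=\sum_\mu\ket{\mu}^G\;{}^g\bra{\mu}=\sum_\mu\ket{\mu}^g\;{}^G\bra{\mu}.
\end{equation}
\end{lemma}
\begin{proof}
Take $U=1$ in \eqref{eq:gram2}. The $(i,j)$ entry is $[t^d]b^{i-j}$ with $d=\mu_j-\lambda_i+i-j$.
If $\lambda_k>\mu_k$ for some $k$, then $d<0$ for all $i\leq k\leq j$.
If $\lambda_k<\mu_k$ for some $k$, then $d>i-j\geq0$ for all $j\leq k\leq i$.
Either way the matrix has a zero block whose height and width add up to $r+1$, so its determinant vanishes.
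If $\lambda=\mu$, the matrix is lower unitriangular.

Both families reduce to the basis $\{\ket{\mu}\}$ at $\beta=0$.
So any vector of charge $0$ can be expanded in either family, order by order in $\beta$. Pairing with the other family gives the coefficients, which is \eqref{eq:id}.
\end{proof}

\begin{lemma}\label{lem:rook}
We have $e^\theta\ket{\mu}^g=\sum_{\mu/\sigma\ \mathrm{rook\ strip}}\beta^{|\mu/\sigma|}\ket{\sigma}^g$.
\end{lemma}
\begin{proof}
Move $e^\theta$ through $\ket{\mu}^g$ from left to right, using $e^\theta B_n=B_ne^\theta+\beta B_{n-1}e^\theta$.
At the $i$-th factor, the second term is $\beta\psi_{\mu_i-i-1}$, and the vector to its right begins with $\psi_{\mu_{i+1}-i-1}$.
This term is therefore zero if $\mu_i=\mu_{i+1}$. Otherwise it deletes the corner in row $i$, with weight $\beta$.
\end{proof}

\section{The non-skew polynomials $G_\lambda$ and $g_\lambda$}\label{sec:nonskew}

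The point of the next lemma is that the vector $\ket{v}$ is arbitrary.

\begin{lemma}\label{lem:division}
Let $x=(x_1,\dots,x_n)$ and $f_1,\dots,f_n\in R[t]$. For every vector $\ket{v}$,
\[
\bra{0}e^{H(x)}\psi[t^{-n}\ff]\ket{v}
=\frac{\det\bigl(f_i(x_j)\bigr)_{1\leq i,j\leq n}}{\prod_{i<j}(x_i-x_j)}\;
\bra{0}e^{H(x)}\psi_{-1}\cdots\psi_{-n}\ket{v}.
\]
\end{lemma}
\begin{proof}
Put $P=\prod_l(t-x_l)$, so that $t^{-n}P\,\cH(t^{-1})=1$. For any $q\in R[t]$, \eqref{eq:Hpsi} gives
\[
\bra{0}e^{H(x)}\psi[t^{-n}Pq]=\bra{0}\psi[q]\,e^{H(x)}=0.
\]
Thus both sides of the asserted identity are alternating multilinear forms in $\ff$ that vanish when some $f_i$ is a multiple of $P$.
They are therefore forms on $R[t]/(P)$, which is free with basis $t^{n-1},\dots,t,1$.
On this basis they agree, by Vandermonde's determinant.
\end{proof}

\begin{prop}\label{prop:nonskew}
We have $G_\lambda(x)=\bra{0}e^{H(x)}\ket{\lambda}^G$ and $g_\lambda(x)=\bra{0}e^{H(x)}\ket{\lambda}^g$.
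\end{prop}
\begin{proof}
Take $n\geq\ell(\lambda)$ variables and $r=n$ in \eqref{eq:G}. Lemma \ref{lem:division} with $\ket{v}=e^{n\Theta}\ket{-n}$ gives
\[
\bra{0}e^{H(x)}\ket{\lambda}^G=c\,G_\lambda(x_1,\dots,x_n),
\]
where $c$ does not depend on $\lambda$.
For $\lambda=\emptyset$ the left side is $1$ by Lemma \ref{lem:stable}, and $G_\emptyset=1$ by row operations in \eqref{eq:ratio}. Hence $c=1$, and the first identity follows.

Next, by \eqref{eq:HH}, \eqref{eq:id} and the first identity,
\[
\prod_{k,l}\frac1{1-y_kx_l}=\bra{0}e^{H(y)}e^{H(x)^*}\ket{0}
=\sum_\mu G_\mu(y)\,\bra{0}e^{H(x)}\ket{\mu}^g.
\]
This holds for any number of variables.
The left side is $\sum_\nu s_\nu(y)s_\nu(x)$ by the Cauchy identity \cite[I, (4.3)]{Macdonald}.
Taking the Hall inner product with $g_\lambda(y)$ gives the second identity.
\end{proof}

\section{Free-fermionic presentation of the skew polynomials}\label{sec:skew}

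\begin{thm}[Iwao's presentations]\label{thm:main}
For all partitions $\lambda$ and $\mu$,
\begin{align*}
G_{\lambda\slsl\mu}(x)&={}^g\bra{\mu}e^{H(x)}\ket{\lambda}^G,\\
G_{\lambda/\mu}(x)&={}^g\bra{\mu}e^{-\Theta}e^{H(x)}\ket{\lambda}^G,\\
g_{\lambda/\mu}(x)&={}^G\bra{\mu}e^{H(x)}\ket{\lambda}^g.
\end{align*}
\end{thm}
\begin{proof}
Insert \eqref{eq:id} between the factors of $e^{H(y,x)}=e^{H(y)}e^{H(x)}$. By Proposition \ref{prop:nonskew},
\[
G_\lambda(y,x)=\sum_\mu G_\mu(y)\;{}^g\bra{\mu}e^{H(x)}\ket{\lambda}^G,\qquad
g_\lambda(y,x)=\sum_\mu g_\mu(y)\;{}^G\bra{\mu}e^{H(x)}\ket{\lambda}^g.
\]
Comparison with \eqref{eq:coproduct} gives the first and third identities.
The adjoint of Lemma \ref{lem:rook} reads
\begin{equation}\label{eq:rookbra}
{}^g\bra{\mu}=\sum_{\mu/\sigma\ \mathrm{rook\ strip}}\beta^{|\mu/\sigma|}\;{}^g\bra{\sigma}e^{-\Theta}.
\end{equation}
Applied to $e^{H(x)}\ket{\lambda}^G$, it shows that the right side of the second identity solves \eqref{eq:buch}.
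\end{proof}

In the rest of this section, $r\geq\ell(\lambda),\ell(\mu)$ and $d_{ij}=\lambda_i-\mu_j-i+j$.
A binomial coefficient with negative lower index is zero.
We treat $G_{\lambda\slsl\mu}$ and $G_{\lambda/\mu}$ together by writing $e^{-\epsilon\Theta}$, with $\epsilon=0$ and $\epsilon=1$ respectively.

\subsection{Determinantal formulas for $G_{\lambda\slsl\mu}(x)$ and $G_{\lambda/\mu}(x)$}

Define $G_n$ for $n\in\ZZ$ by
\[
\cG(t)=\sum_{n\in\ZZ}G_nt^n=\frac{E\,\cH(t)}{1+\beta t^{-1}}.
\]
The case $r=1$, $\mu=\emptyset$ of the next proposition shows that $G_n=G_{(n)}$ for $n\geq0$.

\begin{prop}\label{prop:detG}
We have
\begin{align*}
G_{\lambda/\mu}&=\det\Biggl(\sum_{n\geq0}\binom{i-j}{n}\beta^nG_{d_{ij}+n}\Biggr),\\
G_{\lambda\slsl\mu}&=\det\Biggl(\sum_{n\geq0}\biggl\{\binom{i-j+1}{n}-\delta_{\mu_j,0}\binom{i-r}{n+j-r-1}\biggr\}\beta^nG_{d_{ij}+n}\Biggr).
\end{align*}
\end{prop}
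\begin{proof}
Move $e^{H(x)}$ to the right in the last expression of \eqref{eq:G}, and absorb one factor $E$ into each symbol. This gives
\[
e^{-\epsilon\Theta}e^{H(x)}\ket{\lambda}^G=e^{(r-\epsilon)\Theta}\psi[\cG(t^{-1})b^{1-r}\ff^\lambda]\ket{-r}.
\]
By \eqref{eq:gram}, its pairing with ${}^g\bra{\mu}$ is the determinant with entries
\begin{multline*}
[t^{\mu_j-j}]\,b^{r+1-j-\epsilon}\bigl\lfloor\cG(t^{-1})t^{\lambda_i-i}b^{i-r}\bigr\rfloor\\
=\sum_{n\geq0}\sum_{k=0}^{\mu_j-j+r}\binom{r+1-j-\epsilon}{k}\binom{i-r}{n-k}\beta^nG_{d_{ij}+n}.
\end{multline*}
Without the upper bound on $k$, the products of binomial coefficients would sum to $\binom{i-j+1-\epsilon}{n}$.
The bound matters only when $\epsilon=\mu_j=0$, where it removes the single term $k=r+1-j$.
\end{proof}

\subsection{Determinantal formulas in finitely many variables}

Let $G^r_\lambda$ be the linear combination of the $s_\nu$ with $\ell(\nu)\leq r$ that agrees with $G_\lambda$ in $r$ variables.
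Let $g_\mu^\perp$ be the adjoint of multiplication by $g_\mu$.
With $h_p$ the complete symmetric functions, put $H_p^{(i)}=\sum_{l\geq0}\binom{i}{l}\beta^lh_{p+l}$ and
\[
D_\epsilon(x)=\det\Biggl(\sum_{k=0}^{\mu_j-j+r}\binom{1-j-\epsilon}{k}\beta^kH^{(i-1)}_{d_{ij}+k}(x)\Biggr).
\]

\begin{prop}\label{prop:finite}
We have $g_\mu^\perp G_\lambda^r=D_0$. If $x=(x_1,\dots,x_m)$ with $m\leq r-\ell(\mu)$, then $G_{\lambda\slsl\mu}(x)=D_0(x)$ and $G_{\lambda/\mu}(x)=D_1(x)$.
\end{prop}
\begin{proof}
Put $\ket{w}=\psi[\ff^\lambda]\ket{-r}$.
Since $e^{H(x)}\ket{w}=\psi[\cH(t^{-1})\ff^\lambda]\ket{-r}$, formula \eqref{eq:gram} gives
\[
{}^g\bra{\mu}e^{-\epsilon\Theta}e^{H(x)}\ket{w}=D_\epsilon(x).
\]
The vector $\ket{w}$ is a combination of the $\ket{\nu}$ with $\ell(\nu)\leq r$, and $\bra{0}e^{H(x)}\ket{\nu}=s_\nu(x)$ by Proposition \ref{prop:nonskew} at $\beta=0$.
By Lemma \ref{lem:division} with $\ket{v}=\ket{-r}$, the function $\bra{0}e^{H(x)}\ket{w}$ agrees with $G_\lambda$ in $r$ variables. It is therefore $G_\lambda^r(x)$, and \eqref{eq:id} yields
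\[
G_\lambda^r(y,x)=\sum_\nu G_\nu(y)\;{}^g\bra{\nu}e^{H(x)}\ket{w}.
\]
Pairing with $g_\mu(y)$ proves the first assertion.

Now take $m$ variables $x$ and $r-m$ variables $y$, so that the left side is $G_\lambda(y,x)$.
If $\ell(\nu)>r-m$, then $G_\nu(y)=0$, because in $\ell(\nu)$ variables $G_\nu$ is divisible by their product.
The other $G_\nu(y)$ are independent, since they reduce to $s_\nu(y)$ at $\beta=0$.
Hence ${}^g\bra{\nu}e^{H(x)}\ket{w}=G_{\lambda\slsl\nu}(x)$ for all $\nu\subset\mu$.
By \eqref{eq:rookbra}, the functions ${}^g\bra{\nu}e^{-\Theta}e^{H(x)}\ket{w}$ with $\nu\subset\mu$ then solve \eqref{eq:buch}.
\end{proof}

\begin{rem}
These statements correct two misprints in the arXiv text of \cite{Iwao2}.
In its Proposition 4.3, the lower index $n+j-r-1$ is printed as $n+j-i-1$. For $\lambda=(1,1)$, $\mu=\emptyset$, $r=2$ and $\beta=0$, that would give $h_1^2$ instead of $h_1^2-h_2$. The double sum in the proof given there agrees with ours.
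Also, the factor $\beta^k$ is missing from the formulas written there in terms of $H_p^{(i)}$.
\end{rem}

\subsection{Determinantal formula for $g_{\lambda/\mu}(x)$}

\begin{prop}\label{prop:detg}
We have
\[
g_{\lambda/\mu}=\det\Biggl(\sum_{n\geq0}\binom{j-i}{n}\beta^nh_{d_{ij}-n}\Biggr).
\]
\end{prop}
\begin{proof}
Taking adjoints in Theorem \ref{thm:main} gives $g_{\lambda/\mu}(x)={}^g\bra{\lambda}e^{H(x)^*}\ket{\mu}^G$.
By \eqref{eq:gram2}, after transposing the matrix, this is $\det\bigl([t^{d_{ij}}]\,b^{j-i}\cH(t)\bigr)$.
\end{proof}

\section{Set-valued tableaux}\label{sec:svt}

A \emph{set-valued tableau} $T$ of skew shape assigns to each box a finite nonempty set of positive integers.
The largest entry of a box must be at most the smallest entry of its right neighbor, and less than the smallest entry of its lower neighbor.
Let $|T|$ be the number of entries and $x^T$ the product of the corresponding variables. For $\mu\subset\lambda$, put
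\[
S_{\lambda/\mu}=\sum_{T\text{ of shape }\lambda/\mu}\beta^{|T|-|\lambda/\mu|}x^T.
\]
We show that $S_{\lambda/\mu}=G_{\lambda/\mu}$, so that the results above also hold for this definition of the skew polynomials.

Write $\nu\prec\lambda$ if $\lambda_{i+1}\leq\nu_i\leq\lambda_i$ for all $i$, that is, if $\lambda/\nu$ is a horizontal strip.
In this case, let $C(\lambda,\nu)$ be the set of boxes $(i,\nu_i)$ with $\nu_i>\lambda_{i+1}$.
These are the corners of $\nu$ with no box of $\lambda$ below them.

\begin{lemma}\label{lem:one}
For a single variable $z$,
\[
e^{H(z)}\ket{\lambda}^G=\sum_{\nu\prec\lambda}z^{|\lambda/\nu|}(1+\beta z)^{|C(\lambda,\nu)|}\ket{\nu}^G.
\]
\end{lemma}
\begin{proof}
Put $\Gamma=e^{H(z)}$. By \eqref{eq:Hpsi} we have $\Gamma(\psi_n-z\psi_{n-1})=\psi_n\Gamma$.
By \eqref{eq:thetapsi} we have $A_n+\beta A_{n+1}=e^\Theta\psi_n$. Using \eqref{eq:HH} and $\psi_n^2=0$, we obtain
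\begin{align}
\Gamma A_n&=(1+\beta z)A_n\Gamma+z\Gamma A_{n-1},\label{eq:R1}\\
A_nA_n&=-\beta A_{n+1}A_n.\label{eq:R2}
\end{align}
Together these give $\Gamma A_{n+1}A_n=(1+\beta z)A_{n+1}\Gamma A_n-\beta z\Gamma A_{n+1}A_n$. Dividing by $1+\beta z$, we find $\Gamma A_{n+1}A_n=A_{n+1}\Gamma A_n$.
For $p>q$, iteration of \eqref{eq:R1} therefore stops at the index $q+1$:
\[
\Gamma A_pA_q=\Bigl(z^{p-q-1}A_{q+1}+(1+\beta z)\sum_{s=q+2}^pz^{p-s}A_s\Bigr)\Gamma A_q.
\]
Take $r>\ell(\lambda)$ and apply this with $p=\lambda_i-i$ and $q=\lambda_{i+1}-i-1$, for $i=1,\dots,r-1$ in turn.
At the end $\Gamma$ meets $A_{-r}\ket{-r}=\ket{-r+1}$, which it fixes.
\end{proof}

\begin{prop}\label{prop:svt}
For $\mu\subset\lambda$, we have $G_{\lambda/\mu}=S_{\lambda/\mu}$.
\end{prop}
\begin{proof}
Call $T$ a \emph{filling for $(\lambda,\mu)$} if it is a set-valued tableau of shape $\lambda/\sigma$ for some rook strip $\mu/\sigma$.
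Let $K_{\lambda,\mu}$ be the sum of $\beta^{|T|-|\lambda/\mu|}x^T$ over these fillings, and put $K_{\lambda,\mu}=0$ if $\mu\not\subset\lambda$.
For $\mu\subset\lambda$ this is the right side of \eqref{eq:buch} with $S$ in place of $G$. So it suffices to show that $K_{\lambda,\mu}=G_{\lambda\slsl\mu}$.

Let $T$ be a filling with entries at most $m$.
Let $\nu$ be the partition formed by $\mu$ and the boxes containing an entry less than $m$.
A box containing $m$ is the lowest in its column of $\lambda$, and its right neighbor is not in $\nu$.
Hence $\nu\prec\lambda$, and $m$ occurs in all boxes of $\lambda/\nu$ and in a subset of $C(\lambda,\nu)$.
Erasing $m$ leaves a filling for $(\nu,\mu)$.

Conversely, let $\mu\subset\nu\prec\lambda$ and take a filling for $(\nu,\mu)$ with entries less than $m$.
Adding $m$ to all boxes of $\lambda/\nu$ and to any subset of $C(\lambda,\nu)$ gives a filling for $(\lambda,\mu)$, since a box of $C(\lambda,\nu)$ that lies in $\mu$ is a corner of $\mu$.
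The two operations are inverse to each other, so
\[
K_{\lambda,\mu}(x_1,\dots,x_m)=\sum_{\nu\prec\lambda}x_m^{|\lambda/\nu|}(1+\beta x_m)^{|C(\lambda,\nu)|}K_{\nu,\mu}(x_1,\dots,x_{m-1}).
\]
By Theorem \ref{thm:main} and Lemma \ref{lem:one}, $G_{\lambda\slsl\mu}$ satisfies the same recursion.
For $m=0$, both equal $\delta_{\lambda,\mu}$.
\end{proof}

\end{document}
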